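\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\SL}{{\rm SL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
Cliff, Ritter and Weiss asked whether every complex representation of a
finite group of exponent $N$ can be written over $\Z[\zeta_N]$. We answer
this question for the groups $\SL_2(2^f)$, and in a stronger form: their
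representations can be written over the ring of integers of every number
field that splits the group, and all but $O(2^{f/2})$ of the irreducible
ones over the ring of integers of their own character field. We first use
Gauss sums to attach $2$-adic lattices to height functions on certain finite
graphs, and compute their discriminants. We then show that one discriminant
is attained on all these graphs, which removes the obstruction in the class
group. We close with some remarks on the cases that remain.
\end{abstract}

\title[Integral models for $\SL_2(2^f)$]
{On integral models for the representations of $\SL_2(2^f)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{(Primary) 20C10. (Secondary) 20C33, 11T24, 11R29}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to write the representations of the groups $\SL_2(2^f)$ by
matrices of algebraic integers, taken from fields as small as possible. A
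representation of a finite group over a number field $K$ always stabilizes a
lattice over the ring of integers $\cO_K$, but it can be written over $\cO_K$
only if some stable lattice is free. The question of when this happens goes
back to Burnside and Schur \cite{schur}, and there are representations for
which it does not \cite{crw}, \cite{serre}.

By Brauer's theorem, $\Q(\zeta_N)$ is a splitting field for every group of
exponent $N$. Cliff, Ritter and Weiss \cite{crw} asked whether this field may
be replaced by the ring $\Z[\zeta_N]$, and proved that it may for solvable
groups. Knapp and Schmid \cite{knapp-schmid} reduced the question to
quasisimple groups. We do not settle it in general. We settle it for the
groups $\SL_2(2^f)$, which are simple for $f\geq 2$, and for which much more
turns out to be true. Our main result, proved in \S\ref{sec:main}, is

\smallskip
\noindent{\bf Theorem~\ref{thm:main}.}
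{\it Let $q=2^f$ and let $\chi$ be an irreducible character of $\SL_2(\F_q)$.
Let $K$ be a number field containing the values of $\chi$, all of whose
residue fields of characteristic $2$ contain $\F_q$. Then $\chi$ is afforded
by matrices with entries in $\cO_K$.}
\smallskip

The hypothesis holds for every splitting field of the group. It also holds for
the character field $\Q(\chi)$ itself, unless $\chi$ is fixed by a nontrivial
automorphism of $\F_q$. See Corollary~\ref{cor:main}.

The closest earlier work is that of Riese \cite{riese}, who studied the
question for $\SL_2(\F_q)$ and made a conjecture on the smallest ring of
definition of the Weil characters, which occur for odd $q$. Candelori and
Patel \cite{candelori-patel} proved this conjecture for the principal series
Weil characters when $q$ is prime. For even $q$ the principal series is
monomial over $\Z[\zeta_{q-1}]$. We know of no earlier result giving the
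cuspidal representations over $\Z[\zeta_N]$, or either series over the
integers of a real field, for all $f$.

\smallskip

The difficulty lies at the primes above $2$. It would disappear if there were
self-dual lattices at these primes, but to pass to a lattice midway between a
lattice and its dual one needs ramification, and $\Q(\zeta_N)$ is unramified
at $2$. Instead we look for lattices which are equally far from being
self-dual at all the primes above $2$. In Theorem~\ref{thm:local} we attach to
such a prime a composition $\ell$ of $f$ and a finite graph $D(\ell)$. Every
height function on $D(\ell)$ gives a lattice, whose discriminant is read off
from a weighted sum that we call the mass of the function. See
Definition~\ref{defn:height}. The graph changes with the prime, and the
following result of \S\ref{sec:mass} lets us make the choices match.

\smallskip
\noindent{\bf Theorem~\ref{thm:mass}.}
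{\it Let $f\geq 7$ and $\epsilon=\pm1$. There is an integer $\mu_0$ such that,
for every composition $\ell$ of $f$ into $s$ parts with $(-1)^s=\epsilon$,
some height function on $D(\ell)$ has mass congruent to $\mu_0$ modulo
$2^f+\epsilon$.}
\smallskip

Thus for $f\geq 7$ the proof uses no information about class groups, although
they do intervene, as Example~\ref{exam:257} shows. In \S\ref{sec:further} we
list what our method leaves open.

The proof of Theorem~\ref{thm:mass} is elementary and needs from
\S\ref{sec:local} only the definitions in \S\ref{sec:heights}. The two halves
of the argument meet in \S\ref{sec:main}.

\section{Lattices at the primes above $2$}
\label{sec:local}

\subsection{Notation and background}
\label{sec:prelims}

Throughout, $q=2^f$ and $G=\SL_2(\F_q)\simeq{\rm PGL}_2(\F_q)$. The group $G$
is generated by the diagonal torus together with
$$
u=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
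w=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Let $U\simeq\F_q$ be the upper unipotent subgroup, and let
$\psi(\lambda)=(-1)^{\Tr_{\F_q/\F_2}(\lambda)}$.

We recall the irreducible representations of $G$; see \cite{ps}. The trivial
and the Steinberg representations are defined over $\Z$. The others are the
principal series, of dimension $q+1$, attached to the nontrivial characters
$\theta$ of $\F_q^\times$, and the cuspidal representations, of dimension
$q-1$, attached to the nontrivial characters $\theta$ of
$\F_{q^2}^\times/\F_q^\times$. We put $\epsilon=1$ in the first case and
$\epsilon=-1$ in the second, so that the dimension is the odd number
$$
d=q+\epsilon .
$$
If $\theta$ has order $m$, the character field is
$k=\Q(\zeta_m+\zeta_m^{-1})$. The representation occurs once in the rational
representation ${\rm Ind}_U^G\psi$, and so it is defined over $k$. As its
character is real, it carries a nondegenerate invariant bilinear form $B$,
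unique up to a scalar.

By a lattice we always mean a $G$-stable lattice of full rank, over the ring of
integers of the local or global field at hand. Its discriminant $\disc(L)$ is
the fractional ideal generated by the Gram determinants of $d$-tuples of
vectors of $L$. Rescaling $B$ or $L$ multiplies it by the $d$-th power of an
ideal.

We normalize the valuation of $\overline{\Q}_2$ by $\ord(2)=1$. We write
$[\lambda]$ for the Teichm\"uller lift of an element of a finite field of
characteristic $2$, and $\langle x\rangle\in[0,1)$ for the fractional part of
$x$. Stickelberger's theorem \cite[\S6.2]{washington} says that, for $Q=2^n$
and $\alpha\in\frac1{Q-1}\Z/\Z$,
\begin{equation}
\label{eqn:stickelberger}
\ord\Big(\sum_{\lambda\in\F_Q^\times}[\lambda]^{-(Q-1)\alpha}
(-1)^{\Tr_{\F_Q/\F_2}(\lambda)}\Big)=\sum_{i=0}^{n-1}\langle 2^i\alpha\rangle .
\end{equation}

\subsection{Definition of the height functions}
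\label{sec:heights}

Let $\ell=(\ell_1,\dots,\ell_s)$ be a composition of $f$, that is, a sequence
of positive integers with sum $f$. Indices are read modulo $s$. Put
$$
D(\ell)=\{z\in\Z^s \,:\, 0\leq z_r\leq \ell_r,\
\text{and $z_{r+1}=0$ whenever $z_r=\ell_r$}\}.
$$
The {\it rank} of $z$ is $|z|=\sum z_r$ and its {\it weight} is $2^{|z|}$. Let
$e_1,\dots,e_s$ be the standard basis of $\Z^s$. We make $D(\ell)$ into a graph
by joining two points if they differ by some $e_r$. Rotating $\ell$ gives an
isomorphic graph.

\begin{defn}
\label{defn:height}
A {\it height function} on $D(\ell)$ is a function $h:D(\ell)\to\Z$ whose
values at adjacent points differ by exactly $1$. Its {\it mass} is
$$
\mu(h)=\sum_{z\in D(\ell)}h(z)\,2^{|z|}.
$$
\end{defn}

Lowering a positive coordinate of a point of $D(\ell)$ gives another point of
$D(\ell)$. Hence any two points $z,z'$ are joined, through their
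coordinatewise minimum, by a path of length $\|z-z'\|=\sum|z_r-z'_r|$. It
follows that a height function satisfies
\begin{equation}
\label{eqn:lipschitz}
|h(z)-h(z')|\leq\|z-z'\|,\qquad h(z)-h(z')\equiv\|z-z'\| \pmod 2 .
\end{equation}

\subsection{Discriminants of lattices}
\label{sec:disc}

\begin{thm}
\label{thm:local}
Let $f\geq2$. Let $E$ be a finite extension of $\Q_2$ whose residue field
contains $\F_q$, and let $V$ be an absolutely irreducible representation of $G$
over $E$ of dimension $d=q+\epsilon$. There is a composition $\ell$ of $f$ into
$s$ parts, with $(-1)^s=\epsilon$, having the following property. For every
height function $h$ on $D(\ell)$ there is a lattice in $V$ whose discriminant
is $2^{\mu(h)}$ times the $d$-th power of an ideal.
\end{thm}

\begin{proof}
We will find a basis of $V$ in which the valuations of the matrix entries are
controlled by the carries in a binary addition. We begin with the
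combinatorics of these carries.

An {\it expansion} is a periodic sequence $x=(x_i)_{i\in\Z}$ in $[0,1]$ whose
{\it digits} $\delta_i(x)=2x_i-x_{i+1}$ all lie in $\{0,1\}$. Every periodic
sequence of digits comes from exactly one expansion, given by
$x_i=\sum_{j\geq0}\delta_{i+j}(x)2^{-j-1}$. A nonzero element $x\in\Q/\Z$ of odd
order has exactly one expansion with $x_0\equiv x$, namely
$x_i=\langle2^ix\rangle$, and we identify the two. The element $0$ has two
expansions, the constant sequences $0$ and $1$.

Fix a nonzero $\tau\in\Q/\Z$ with $q\tau=\epsilon\tau$. Let $\Xi$ be the set of
pairs $\xi=(x,y)$ of expansions such that $x_0+y_0\equiv\tau \pmod{\Z}$ and, for
all $i$,
\begin{equation}
\label{eqn:period}
(x_{i+f},y_{i+f})=
\begin{cases}
(x_i,y_i) & \text{if }\epsilon=1,\\
(1-y_i,1-x_i) & \text{if }\epsilon=-1.
\end{cases}
\end{equation}
The {\it carries} of $\xi$ are the numbers
$$
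c_i(\xi)=x_i+y_i-\tau_i .
$$
They are integers, and since $0<\tau_i<1$ they lie in $\{0,1\}$. From now on
$\sum_i$ denotes a sum over $0\leq i<f$. Put $c(\xi)=\sum_ic_i(\xi)$. The pair
$\bar\xi=(y,x)$ lies in $\Xi$ and has the same carries as $\xi$.

\begin{lemma}
\label{lem:carries}
There are a composition $\ell$ of $f$ into $s$ parts, with $(-1)^s=\epsilon$,
and a map $\pi:\Xi\to D(\ell)$, such that the fibre above each $z$ has $2^{|z|}$
elements and
$$
\|\pi(\xi)-\pi(\xi')\|=\sum_i|c_i(\xi)-c_i(\xi')| .
$$
\end{lemma}

\begin{proof}
Write $t_i=\delta_i(\tau)$ and $c_i=c_i(\xi)$. Under $i\mapsto i+f$ the
sequences $t$ and $c$ are both unchanged if $\epsilon=1$, and both complemented
if $\epsilon=-1$. The condition $t_i\neq t_{i-1}$ therefore defines a subset of
$\Z/f\Z$. This subset is nonempty since $\tau\neq0$, and its cardinality $s$
satisfies $(-1)^s=\epsilon$. Cut the cycle $\Z/f\Z$ just before each of these
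indices, and let $\ell_1,\dots,\ell_s$ be the lengths of the resulting blocks.

From the definition of the carries,
\begin{equation}
\label{eqn:digits}
\delta_i(x)+\delta_i(y)=t_i+2c_i-c_{i+1}.
\end{equation}
Let $I=\{i\in\Z/f\Z: c_{i+1}\neq t_i\}$; this set determines the carries. If
$i\notin I$, the right side of (\ref{eqn:digits}) is $2c_i$, and the equation
has exactly one solution in digits. If $i\in I$, the right side is odd. The
equation then has two solutions if $c_i=1-t_i$, and none otherwise. The
condition $c_i=1-t_i$ means that $i-1\in I$ if $t_{i-1}=t_i$, and that
$i-1\notin I$ if $t_{i-1}\neq t_i$.

Thus (\ref{eqn:digits}) is solvable for all $i$ exactly when $I$ meets every
block in an initial segment, and misses any block which follows a block
contained in $I$. Taking the lengths of these segments identifies such sets $I$
with the points of $D(\ell)$. This defines $\pi$, and the formula for the
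distance is clear.

Conversely, start from such a set $I$ and the sequence $c$ that it determines.
There are $2^{|I|}$ ways to solve (\ref{eqn:digits}) for $0\leq i<f$. Each
extends uniquely to a pair of expansions satisfying (\ref{eqn:period}), and then
(\ref{eqn:digits}) holds for all $i$. The sequence $x_i+y_i-\tau_i-c_i$ is
bounded and doubles at each step, so it vanishes. Hence $(x,y)$ belongs to $\Xi$
and has the given carries.
\end{proof}

\begin{prop}
\label{prop:basis}
For a suitable $\tau$, the space $V$ has a basis $(v_\xi)_{\xi\in\Xi}$ with the
following properties.
\begin{enumerate}
\item The diagonal torus multiplies each $v_\xi$ by units, and $wv_\xi$ is a
unit multiple of $v_{\bar\xi}$.
\item The coefficient of $v_{\xi'}$ in $uv_\xi$ has valuation at least
$\sum_i\max(c_i(\xi')-c_i(\xi),0)$.
\item We have $B(v_\xi,v_{\xi'})=0$ unless $\xi'=\bar\xi$, and
$\ord B(v_\xi,v_{\bar\xi})+c(\xi)$ does not depend on $\xi$.
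\end{enumerate}
\end{prop}

\begin{proof}
The field $E$ contains the Teichm\"uller lifts of the elements of $\F_q$. We
treat the two series in turn.

\smallskip
{\it Cuspidal representations.} We use the Kirillov model \cite[\S13]{ps}, on
the space of functions $\phi$ on $\F_q^\times$. The torus acts by translations,
and
$$
(u\phi)(X)=\psi(X)\phi(X),\qquad
(w\phi)(Y)=\sum_{X\in\F_q^\times}j(XY)\phi(X),
$$
where
$$
j(X)=-q^{-1}\sum_{\lambda\in\F_{q^2},\ \lambda^{q+1}=X}
\theta(\lambda)\psi(\lambda+\lambda^q).
$$
Pairing $\lambda$ with $\lambda^q$ shows that $j$ takes values in the character
field, so this is a model for $V$ over $E$. The form $\sum_X\phi(X)\phi'(X)$ is
invariant under the Borel subgroup, which acts absolutely irreducibly. We may
therefore take it to be $B$.

Write $\theta(\lambda)=[\lambda]^{-(q^2-1)\beta}$ with
$0\neq\beta\in\frac1{q+1}\Z/\Z$, and take $\tau=2\beta$. The second line of
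(\ref{eqn:period}) gives $y\equiv-qx$, and so $\Xi$ consists of the pairs
$$
\xi=(x,y)=(\beta+\alpha,\beta-\alpha),\qquad \alpha\in\tfrac1{q-1}\Z/\Z .
$$
Here $x$ and $y$ are nonzero, as $q-1$ and $q+1$ are coprime. The characters
$\eta_\alpha(X)=[X]^{-(q-1)\alpha}$ form a basis of eigenvectors for the torus.
We have $w\eta_\alpha=\gamma_\alpha\eta_{-\alpha}$, where
$\gamma_\alpha=\sum_Xj(X)\eta_\alpha(X)$ is $-q^{-1}$ times a Gauss sum over
$\F_{q^2}$. By (\ref{eqn:stickelberger}) and (\ref{eqn:period}),
$$
\ord\gamma_\alpha=\sum_i(x_i+x_{i+f})-f=\sum_i(x_i-y_i).
$$
Let $\rho=\langle(q-1)\beta\rangle$. Then $\sum_ix_i\equiv\rho\pmod{\Z}$ for
every $\xi$, so we may put
$$
v_\xi=2^{\rho-\sum_ix_i}\,\eta_\alpha .
$$
The formula for $\ord\gamma_\alpha$ gives (1). Since
$B(\eta_\alpha,\eta_{\alpha'})$ is $q-1$ for $\alpha'=-\alpha$ and is zero
otherwise, we get (3).

The coefficient of $\eta_{\alpha'}$ in $u\eta_\alpha$ is $(q-1)^{-1}$ times the
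Gauss sum of $\eta_{\alpha-\alpha'}$. Hence the coefficient in (2) has valuation
$\sum_ik_i$, where
$$
k_i=x'_i+\langle2^i(\alpha-\alpha')\rangle-x_i\geq0 .
$$
As $y'=y+(\alpha-\alpha')$, we have
$y'_i\leq y_i+\langle2^i(\alpha-\alpha')\rangle$. So
$c_i(\xi')-c_i(\xi)\leq k_i$, and (2) follows.

\smallskip
{\it Principal series.} For some integer $t$ with $0<t<q-1$, the representation
$V$ is the space of functions $\phi:\F_q^2\to E$ satisfying
$\phi(\lambda X,\lambda Y)=[\lambda]^t\phi(X,Y)$ for $\lambda\in\F_q^\times$. We
let $w$ and $u$ act by the substitutions $(X,Y)\mapsto(Y,X)$ and
$(X,Y)\mapsto(X+Y,Y)$. Take $\tau=t/(q-1)$.

The functions $[X]^a$ with $0\leq a\leq q-1$, where $[X]^0=1$, form a basis of
the functions on $\F_q$. Define $a\oplus b$ by $[X]^a[X]^b=[X]^{a\oplus b}$.
Identify $a$ with the expansion $(a_i)$ of period $f$ for which $a_0=a/(q-1)$,
and put $\sigma(a)=\sum_ia_i$. The number $a_i+b_i-(a\oplus b)_i$ is an integer,
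and it is nonnegative because $a\oplus b=0$ when $a=b=0$. The set $\Xi$ consists
of the pairs $\xi=(a,b)$ with $a\oplus b=t$, and the monomials
$$
v_\xi=[X]^a[Y]^b
$$
form a basis of $V$ which satisfies (1).

Put
$$
\Gamma(a,a')=\sum_{X,X'\in\F_q}[X]^a[X']^{a'}\psi(XX').
$$
This vanishes for $a\neq a'$. For $\{a,a'\}=\{0,q-1\}$ that is immediate, and in
the other cases it follows on substituting $(\lambda X,\lambda^{-1}X')$ for
$(X,X')$. Further $\Gamma(0,0)=q$, while for $a>0$ the number $\Gamma(a,a)$ is
$q-1$ times a Gauss sum. In all cases (\ref{eqn:stickelberger}) gives
$\ord\Gamma(a,a)=f-\sigma(a)$. The form
$$
B(\phi,\phi')=\sum_{X,Y,X',Y'}\phi(X,Y)\,\phi'(X',Y')\,\psi(XY'+X'Y)
$$
is $G$-invariant, and $B(v_{(a,b)},v_{(a',b')})=\Gamma(a,b')\Gamma(b,a')$. Since
$\sigma(a)+\sigma(b)=\sigma(t)+c(\xi)$, this proves (3).

For (2), expand $[X+Y]^a=\sum\kappa(a',a'')[X]^{a'}[Y]^{a''}$. Multiplying by
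$[X']^{a'}[Y']^{a''}\psi(XX'+YY')$ and summing over all four variables gives
$$
\kappa(a',a'')\,\Gamma(a',a')\,\Gamma(a'',a'')=q\,\Gamma(a,a'\oplus a'').
$$
So $\kappa(a',a'')$ vanishes unless $a'\oplus a''=a$, in which case its
valuation is $\sum_ik_i$ with $k_i=a'_i+a''_i-a_i\geq0$. The corresponding term
of $uv_\xi$ is $\kappa(a',a'')v_{\xi'}$, where $\xi'=(a',a''\oplus b)$. As
$(a''\oplus b)_i\leq a''_i+b_i$, we again have $c_i(\xi')-c_i(\xi)\leq k_i$, and
(2) follows.
\end{proof}

We return to the theorem. Take $\tau$ from Proposition~\ref{prop:basis}, and
$\ell$ and $\pi$ from Lemma~\ref{lem:carries}. Let $h$ be a height function. By
(\ref{eqn:lipschitz}) and the lemma, the parity of $h(\pi(\xi))+c(\xi)$ does not
depend on $\xi$. Adding $1$ to $h$ changes its mass by $\#\Xi=d$, so we may
assume that
$$
\nu(\xi)=\tfrac12\big(h(\pi(\xi))+c(\xi)\big)
$$
is an integer. Then $\nu(\bar\xi)=\nu(\xi)$, and (\ref{eqn:lipschitz}) gives
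$$
\nu(\xi')-\nu(\xi)\leq\sum_i\max(c_i(\xi')-c_i(\xi),0).
$$
By properties (1) and (2), the module $L=\bigoplus_\xi2^{\nu(\xi)}\cO_E\,v_\xi$
is stable under $G$. By (3) we may scale $B$ so that
$\ord B(v_\xi,v_{\bar\xi})=-c(\xi)$. Then
$$
\ord\disc(L)=\sum_{\xi\in\Xi}\big(2\nu(\xi)-c(\xi)\big)
=\sum_{z\in D(\ell)}h(z)2^{|z|}=\mu(h),
$$
as required.
\end{proof}

\subsection{Some remarks}

\begin{rem}
The local structure behind Theorem~\ref{thm:local} is known. The weights
$2^{|z|}$ are the dimensions of the composition factors of the reduction of $V$,
which were determined by Burkhardt \cite{burkhardt}, and Nebe \cite{nebe} has
described the $2$-adic group ring of $G$. For permutation modules, the use of
monomials, carries and Stickelberger's theorem is due to Chandler, Sin and Xiang
\cite{csx}. We have given a direct construction because we need the
discriminants in the above form.
\end{rem}

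\begin{rem}
For $\ell=(f)$ the graph is a path with weights $1,2,\dots,2^{f-1}$. By partial
summation, the masses modulo $q-1$ are the numbers
$\sum_{j=1}^{f-1}\pm(2^j-1)$. For $f\geq2$ each of these has absolute value
between $1$ and $q-2$. So for $\epsilon=-1$ one cannot take $\mu_0=0$ in
Theorem~\ref{thm:mass} below.
\end{rem}

\section{The integrality problem}
\label{sec:global}

\subsection{Statement of the problem}

The question raised in \cite{crw} is the following.

\begin{quest}
\label{quest:crw}
Is every complex representation of a finite group of exponent $N$ equivalent to
a representation by matrices with entries in $\Z[\zeta_N]$?
\end{quest}

For our group $G$ we have $N=2(q^2-1)$. The smallest splitting field of $G$ is
the totally real field generated by $\zeta_{q-1}+\zeta_{q-1}^{-1}$ and
$\zeta_{q+1}+\zeta_{q+1}^{-1}$, and one can ask the same question for this
field, or for the character field of a single representation.

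\subsection{Some known results on ideal classes}
\label{sec:known}

Let $L$ be a lattice of rank $d$ over $\cO_K$. Its Steinitz class $\St(L)$ is
the ideal class of $\bigwedge^dL$, and $L$ is free exactly when this class is
trivial. The rescaling in the next lemma goes back to Schur \cite{schur}.

\begin{lemma}
\label{lem:steinitz}
Suppose that $d$ is odd and that the class of $\disc(L)$ is a $d$-th power. Then
$\mathfrak cL$ is free for some fractional ideal $\mathfrak c$.
\end{lemma}

\begin{proof}
The class of $\disc(L)$ is $\St(L)^2$. As $d$ is odd, $\St(L)$ is itself a
$d$-th power. Now use $\St(\mathfrak cL)=[\mathfrak c]^d\St(L)$.
\end{proof}

For the smallest values of $f$ we use the following computation.

\begin{thm}[van der Linden \cite{vanderlinden}]
\label{thm:vdl}
The field $\Q(\zeta_m+\zeta_m^{-1})$ has class number one if $m$ is a prime power
with $\varphi(m)\leq66$, and also if $m\leq200$ is not a prime power and
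$\varphi(m)\leq72$.
\end{thm}

\subsection{A common mass}
\label{sec:mass}

\begin{thm}
\label{thm:mass}
Let $f\geq7$ and $\epsilon=\pm1$. There is an integer $\mu_0$ such that, for
every composition $\ell$ of $f$ into $s$ parts with $(-1)^s=\epsilon$, some
height function on $D(\ell)$ has mass congruent to $\mu_0$ modulo $d=q+\epsilon$.
\end{thm}

\begin{proof}
Call $\ell$ {\it thin} if it is a rotation of one of
$$
(f),\qquad(f-2,1,1),\qquad(f-1,1),\qquad(f-2,2).
$$
The thin compositions will dictate the choice of $\mu_0$. The others have enough
height functions to reach any small integer in a suitable residue class.

If $\epsilon=-1$, let $\mu_0$ be the member of the list
\begin{equation}
\label{eqn:list-odd}
f-1,\quad f+2,\quad f+5,\quad f+8
\end{equation}
which is congruent to $2$ modulo $4$. If $\epsilon=1$, let $\mu_0$ be the member
of the list
\begin{equation}
\label{eqn:list-even}
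n-f,\qquad n\in\{7,8,17,18,21,22,35,36\},
\end{equation}
which is congruent to $4$ modulo $8$. The two lists are complete systems of
residues for these moduli. Note that $|\mu_0|\leq f+8$ in the first case, and
that $|\mu_0|\leq\max(f,28)$ in the second.

\begin{lemma}
\label{lem:thin}
Let $\ell$ be thin. Then every member of {\rm(\ref{eqn:list-odd})} if $s$ is odd,
and of {\rm(\ref{eqn:list-even})} if $s$ is even, is congruent modulo $d$ to the
mass of a height function on $D(\ell)$.
\end{lemma}

\begin{proof}
We divide $D(\ell)$ into a head and a tail as follows.
$$
\begin{array}{c|l|l}
\ell & \text{head} & \text{tail}\\ \hline
(f) & 0,\ e_1,\ 2e_1 & je_1\quad(3\leq j\leq f-1)\\
(f-2,1,1) & 0,\ e_1,\ e_2,\ e_3 & je_1,\ (j-1)e_1+e_2\quad(2\leq j\leq f-2)\\
(f-1,1) & 0,\ e_1,\ 2e_1,\ 3e_1,\ e_2 & je_1\quad(4\leq j\leq f-1)\\
(f-2,2) & 0,\ e_1,\ e_2,\ 2e_1,\ e_1+e_2,\ 2e_2
 & je_1,\ (j-1)e_1+e_2\quad(3\leq j\leq f-2)
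\end{array}
$$
The successive ranks of the tail have total weights $2^b,2^{b+1},\dots,2^{f-1}$,
where $b=3$ in the first two rows and $b=4$ in the last two. Give these ranks the
heights $0,1,2,\dots$. The tail then contributes
$$
\sum_{j=b}^{f-1}(j-b)2^j=(f-b-2)q+2^{b+1}
$$
to the mass. We may also lower the height of the last rank by $2$, which
subtracts $q$. So, modulo $d$, the tail can contribute $f+11$ or $f+10$ if $s$ is
odd, and $38-f$ or $39-f$ if $s$ is even. It remains to extend the function to
the head.

For $\ell=(f)$ the graph is a tree, and the sign of the step along each edge can
be chosen freely. The head can therefore contribute any of $\pm7\pm3\pm1$, in
particular $-11,-9,-5,-3$. For $\ell=(f-2,1,1)$ the point $e_3$ is adjacent only
to $0$. Listing the heights on the head in the order of the table, we may take
$$
(-2,-1,-1,-3),\quad(-2,-1,-1,-1),\quad(0,-1,-1,-1),\quad(0,-1,-1,1),
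$$
which contribute $-12,-8,-6,-2$. In both cases, adding $f+11$ or $f+10$ produces
every member of (\ref{eqn:list-odd}).

For $\ell=(f-1,1)$ the graph is again a tree, and the head can contribute any of
$\pm17\pm9\pm5\pm3\pm2$. These numbers include
$$
-32,\ -30,\ -22,\ -20,\ -18,\ -16,\ -4,\ -2 .
$$
For $\ell=(f-2,2)$ the point $2e_2$ is adjacent only to $e_2$, and we may take
\begin{gather*}
(-3,-2,-2,-1,-1,-3),\qquad(-1,-2,-2,-1,-1,-1),\\
(-1,0,-2,-1,-1,-1),\qquad(1,0,0,-1,-1,1),
\end{gather*}
which contribute $-31,-21,-17,-3$. In both cases, adding $38-f$ or $39-f$
produces every member of (\ref{eqn:list-even}).
\end{proof}

From now on $\ell$ is not thin. Let $m_j$ be the number of points of rank $j$; so
$m_1=s$. Let $T$ be the largest odd rank that occurs, and let $W$ be the total
weight of the points of odd rank. The point $(\ell_1-1,\dots,\ell_s-1)$ has rank
$f-s$, whence
\begin{equation}
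\label{eqn:top}
f\leq s+T+1 .
\end{equation}
We have $T\geq3$. For $s\leq4$ this follows from (\ref{eqn:top}). For $s=5$ use
the point $2e_r+e_{r+2}$, where $\ell_r\geq2$, and for $s\geq6$ use
$e_1+e_3+e_5$.

\begin{lemma}
\label{lem:three}
If $3\leq j\leq T-2$ then $m_j\geq3$.
\end{lemma}

\begin{proof}
Take a point of rank $j+2$. If it has at least three nonzero coordinates, or two
coordinates that are at least $2$, then there are three points of rank $j$ below
it. Otherwise one of its coordinates exceeds $j$, so that $\ell_r>j$ for some
$r$. Then $je_r$ and $(j-1)e_r+e_{r+1}$ lie in $D(\ell)$; when $s=2$ we use here
that $\ell_{r+1}\geq3$. If $s=2$, or if $s=3$ and $\ell_{r+1}\geq2$, a third
point is $(j-2)e_r+2e_{r+1}$. In the remaining cases either $s\geq4$, or $s=3$
and $\ell_{r+2}\geq2$, and a third point is $(j-1)e_r+e_{r+2}$.
\end{proof}

\begin{lemma}
\label{lem:checkerboard}
Let $n$ be an integer with $|n|\leq W$. Assume that $n\equiv2\pmod4$ if $s$ is
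odd, and that $n\equiv4\pmod8$ if $s$ is even. Then $n$ is the mass of a height
function on $D(\ell)$.
\end{lemma}

\begin{proof}
A function which is $0$ on the points of even rank, and takes arbitrary values
$\pm1$ on those of odd rank, is a height function. List the weights of the points
of odd rank at least $3$ in increasing order. They are multiples of $8$, and by
Lemma~\ref{lem:three} each exceeds the sum of its predecessors by at most $8$. By
induction, their subset sums are all the multiples of $8$ between $0$ and
$W'=W-2s$. Their signed sums are therefore $-W',-W'+16,\dots,W'$.

The points of rank $1$ contribute any of $-2s,-2s+4,\dots,2s$. For $s\geq3$ we
thus obtain every integer in $[-W,W]$ congruent to $2s$ modulo $4$. For $s=2$ we
obtain every integer in $[-W,W]$ congruent to $4$ modulo $8$.
\end{proof}

To finish the proof we check that $|\mu_0|\leq W$. Lemma~\ref{lem:three} gives
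$$
W\geq2s+3(2^3+2^5+\dots+2^{T-2})+2^T=2s+2^{T+1}-8 .
$$
If $T\geq5$, this is at least $56$, and by (\ref{eqn:top}) it is at least $f+8$,
which suffices.

Suppose that $T=3$. Then all ranks are at most $4$, and $7\leq f\leq s+4$. If
$s=3$, then $f=7$ and $\mu_0=6\leq W$. If $s\geq5$ is odd, then
$W\geq2s+8\geq f+8$. If $s$ is even, then $s\geq4$, and we consider the two points
$$
\sum_{r\ {\rm odd}}\ell_re_r\qquad\text{and}\qquad\sum_{r\ {\rm even}}\ell_re_r
$$
of $D(\ell)$. Their ranks add up to $f$. So $f\leq8$, one of them has rank $4$,
and the other has rank at least $3$. Their supports are disjoint and have at least
two elements each. Hence $m_3\geq3$ and $W\geq32>|\mu_0|$.
\end{proof}

\subsection{Free lattices}
\label{sec:main}

\begin{thm}
\label{thm:main}
Let $q=2^f$ and let $\chi$ be an irreducible character of $\SL_2(\F_q)$. Let $K$
be a number field containing the values of $\chi$, all of whose residue fields of
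characteristic $2$ contain $\F_q$. Then $\chi$ is afforded by matrices with
entries in $\cO_K$.
\end{thm}

\begin{proof}
We may assume that $\chi$ belongs to the principal or the cuspidal series, and we
use the notation $\theta,m,k,\epsilon,d$ of \S\ref{sec:prelims}. Let $V$ be a
model over $k$, and let $L_0$ be any lattice in $V$. If $f\leq6$ then $m\leq65$,
and $L_0$ is free by Theorem~\ref{thm:vdl}. So let $f\geq7$.

Consider first a prime $\mathfrak q$ of $k$ of odd residue characteristic $p$, and
the reduction of $L_0$ over an algebraic closure of the residue field. Each
nontrivial character of $U$ occurs in it once, and the torus permutes these
characters transitively. They therefore all lie in a single composition factor. On
any other factor $U$ acts trivially, and hence so does $G$. In the cuspidal case
there is no other factor, since $d=q-1$. In the principal series the torus acts on
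the $U$-invariants through $\theta^{\pm1}$, so there is no other factor unless $m$
is a power of $p$.

When the reduction is irreducible, $L_0$ and its dual are homothetic at
$\mathfrak q$, and the exponent of $\mathfrak q$ in $\disc(L_0)$ is divisible by
$d$. When $m$ is a power of $p$, the prime $\mathfrak q$ is generated by
$2-\zeta_m-\zeta_m^{-1}$. Thus the part of $\disc(L_0)$ prime to $2$ is the product
of a principal ideal and a $d$-th power.

Now let $\mu_0$ be the integer of Theorem~\ref{thm:mass}; it depends only on $f$
and $\epsilon$. For each prime $\mathfrak p$ of $K$ above $2$,
Theorems~\ref{thm:local} and~\ref{thm:mass} give a lattice $L_{\mathfrak p}$ in
$V\otimes_kK_{\mathfrak p}$ whose discriminant is $2^{\mu_0}$ times a $d$-th power.
Let $L$ be the lattice in $V\otimes_kK$ which has these completions above $2$, and
which agrees with $L_0\otimes\cO_K$ at all other primes. The part of $\disc(L)$
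above $2$ is the principal ideal $2^{\mu_0}\cO_K$ times a $d$-th power. Hence the
class of $\disc(L)$ is a $d$-th power, and Lemma~\ref{lem:steinitz} provides a free
lattice.
\end{proof}

\begin{cor}
\label{cor:main}
Let $G=\SL_2(\F_q)$ with $q=2^f$.
\begin{enumerate}
\item If the number field $K$ is a splitting field for $G$, then every complex
representation of $G$ can be written over $\cO_K$. In particular
Question~\ref{quest:crw} has a positive answer for $G$, and for ${\rm GL}_2(\F_q)$.
\item An irreducible character $\chi$ of $G$ which is not fixed by any nontrivial
automorphism of $\F_q$ is afforded by matrices over the ring of integers of
$\Q(\chi)$. This applies to all but $O(\sqrt q)$ of the $q+1$ irreducible
characters.
\end{enumerate}
\end{cor}

\begin{proof}
For $m$ dividing $q\pm1$, the residue degree of $2$ in $\Q(\zeta_m+\zeta_m^{-1})$
is the least $f_0\geq1$ with $2^{f_0}\equiv\pm1\pmod m$, and it divides $f$. For
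$m=q+1$ it equals $f$. A splitting field contains all character values, so it
satisfies the hypothesis of the theorem for every $\chi$. This proves (1), the last
assertion because ${\rm GL}_2(\F_q)\simeq G\times\F_q^\times$.

The Frobenius automorphism of $\F_q$ replaces the pair $\theta^{\pm1}$ by
$\theta^{\pm2}$. Hence $f_0$ is the length of the orbit of $\chi$, and the theorem
applies to $K=\Q(\chi)$ when $f_0=f$. If $f_0<f$, then $m$ divides $2^{f_0}\pm1$
with $f_0\leq f/2$, which leaves $O(\sqrt q)$ possibilities for $\theta$.
\end{proof}

\begin{exam}
\label{exam:257}
The choice of the lattices at $2$ does matter. Let $q=256$ and let $\chi$ be
cuspidal, so that $m=257$ and $d=255$. The field $k$ contains $\Q(\sqrt{257})$,
whose class group has order $3$ and is generated by either prime above $2$. A prime
$\mathfrak p$ of $k$ above $2$ has residue degree $8$, so its norm to
$\Q(\sqrt{257})$ is not principal. Hence the class of $\mathfrak p$ is not a $d$-th
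power. Now take two height functions at $\mathfrak p$ which vanish on the odd ranks
and differ only at the origin. They give lattices whose Steinitz classes differ by
the class of $\mathfrak p$. For at least one of them, no multiple by a fractional
ideal is free.
\end{exam}

\section{Remarks on the remaining cases}
\label{sec:further}

We end by indicating where the argument stops.

\begin{enumerate}
\item {\it Characters fixed by field automorphisms.} When $f_0<f$, we have not
decided in general whether $\chi$ can be written over the integers of $\Q(\chi)$.
The basis of Proposition~\ref{prop:basis} is then not defined over the completions
of $\Q(\chi)$. One would need a version of Theorem~\ref{thm:mass} for height
functions invariant under a rotation of the blocks.

\item {\it Odd characteristic.} Theorem~\ref{thm:mass} depends on having many
composition factors, whose dimensions are powers of $2$. For $q$ an odd prime, a
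cuspidal representation has at most two composition factors modulo $q$, and there
is no room for such an argument.

\item {\it Other groups.} We have used that the reduction of $V$ is multiplicity
free, so that its lattices are described by functions on a graph. This usually
fails in higher rank, and we make no claim about Question~\ref{quest:crw} for other
simple groups.
\end{enumerate}

\end{document}
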